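\documentclass[11pt,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ks}{\mathsf{k}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The Distortion Exponent of Large MIMO Fading Channels to Within an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is sent over a block Rayleigh fading MIMO channel to a receiver with fading side information, and the transmitter knows neither state. Let $M\le N$ be the two antenna numbers. At intermediate bandwidth ratios, the published bounds on the distortion exponent of large arrays differ by a quantity of order $M^2$. We show that the optimal exponent is
\[
\nu+d(r)+\frac{w^2}{6(rw+\nu)}+O\!\left(\frac NM+\frac N{r^2}\right),\qquad w=M+N-2r,
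\]
with an absolute implied constant. Here $\nu$ is the side information quality, $d$ is the diversity-multiplexing tradeoff, and $r$ is the multiplexing gain of the base layer in progressive transmission. For arrays of bounded aspect ratio, this determines the exponent to within an additive constant whenever $r\ge\sqrt M$. The converse holds for all codes and rests on a new Han-type inequality across power levels. The third term is achieved by an explicit layering in time and power. We also find the exact exponent, for all antenna numbers, in a range of bandwidth ratios that widens with $\nu$.
\end{abstract}

\section{Introduction}

A video frame or a block of sensor readings must often be delivered within one coherence interval of a wireless link. The destination may already hold a correlated signal, obtained from a relay or from its own measurements. If the transmitter knows neither the channel gain nor the quality of this signal, a single code has to serve all of their values. The usual high SNR measure of performance is the \emph{distortion exponent}, the rate at which the expected distortion decays with the SNR \cite{LMWA}.

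Let $M$ and $N$ be the smaller and the larger antenna number, and let $b$ be the bandwidth ratio. Without side information, Caire and Narayanan \cite{CN} and G\"und\"uz and Erkip \cite{GE} bounded the exponent by revealing the channel to the transmitter, which gives
\begin{equation}\label{eq:informed}
\sum_{i=1}^M\min\{b,\,2i-1+N-M\}.
\end{equation}
This bound is attained for $M=1$ and for $b\ge MN$ \cite{GE}, and for $b\le(N-M+1)/M$ \cite{CN,BNC}. Progressive, superposed and hybrid schemes for the remaining range are studied in \cite{CN,GE,BNC}. Estella Aguerri and G\"und\"uz \cite{EG} added fading side information. They extended the bound and the schemes, and solved the case $M=1$ and the low bandwidth regime.

The general MIMO problem is left open in all these works. To our knowledge, every published converse for it gives the channel state to the transmitter. The resulting gap is large. For an $M\times M$ channel with $b\approx0.386M$, progressive transmission achieves about $0.25M^2$, while \eqref{eq:informed} is about $0.35M^2$.

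Our goal is to close this gap. The main results are as follows.
\begin{itemize}
\item We prove an upper bound that accounts for the transmitter's ignorance of the channel (Theorem~\ref{th:up}).
\item We give a \emph{tilted} progressive scheme that improves on progressive transmission (Theorem~\ref{th:ach}).
\item We show that the two bounds agree in both the leading and the second-order term (Theorem~\ref{th:main}). For square arrays, they differ by at most an absolute constant for all $b\le M\ln M-3M$ and all side information qualities. In the example above, the answer is $0.25M^2$ to leading order.
\item We obtain the exact exponent for every array in a range beyond the low bandwidth regime of \cite{EG} (Theorem~\ref{th:exact}).
\end{itemize}
We do not determine the exact exponent of every fixed array. Section~\ref{sec:open} states what remains open.

Several of our tools have precedents. Noisy copies of the source are used as auxiliary variables in \cite{RFZ,TDS}. Telescoping over layers with Han's inequality \cite{Han} is the standard converse for multilevel diversity coding and priority encoding \cite{RYH,YZ,PET}. Viewing a fading channel as a stack of power levels follows \cite{ADT}, and layering jointly in time and power is the idea of the box scheme of \cite{BNC}. The new ingredients are the inequality in Lemma~\ref{lem:han} and the allocation that matches it.

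We write $(x)^+=\max\{x,0\}$, and use $\doteq$ and $\dot\le$ for equality and inequality of SNR exponents. All constants implied by $O(\cdot)$ are absolute. Integrals without limits are over $v\in(0,1)$.

Section~\ref{sec:model} states the problem. Sections~\ref{sec:up} and~\ref{sec:ach} give the upper bound and the schemes, Section~\ref{sec:comp} compares them, and Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Problem Statement}\label{sec:model}

We use the model of \cite{EG}. The source $S^m$ has i.i.d.\ $\mathcal{CN}(0,1)$ samples. It is mapped to $\mathbf X\in\mathbb C^{M_t\times n}$, with $n\le bm$ and $\E\|\mathbf X\|_F^2\le nM_t$. The receiver observes
\[
\mathbf Y=\sqrt{\rho/M_t}\,\mathbf{HX}+\mathbf N,\qquad T^m=\rho^{\nu/2}\,\Gamma S^m+Z^m,
\]
where $\nu\ge0$. The scalar $\Gamma$ and the entries of $\mathbf H\in\mathbb C^{M_r\times M_t}$, $\mathbf N$ and $Z^m$ are independent $\mathcal{CN}(0,1)$ variables. Only the receiver knows $\mathbf H$ and $\Gamma$.

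Let $ED^*(\rho)$ be the infimum of the mean squared error per sample over all block lengths and codes. The optimal distortion exponent is
\[
\Delta^*=\Delta^*(b,\nu)\triangleq\limsup_{\rho\to\infty}\frac{-\log ED^*(\rho)}{\log\rho}.
\]
Our lower bounds also hold for the $\liminf$. The results for $\nu=0$ apply equally when there is no side information. If $b\le\nu/M$, then $\Delta^*=\nu$ \cite{EG}, so we assume $b>\nu/M$.

Let $M=\min\{M_t,M_r\}$ and $N=\max\{M_t,M_r\}$. The diversity-multiplexing tradeoff (DMT) $d(x)$ interpolates the points $(i,(M-i)(N-i))$, $i=0,\dots,M$, linearly \cite{ZT}. We set $d(x)=0$ for $x>M$, so $d$ is convex. Its negative slope $c(x)$ equals $c_i\triangleq M+N+1-2i$ on $(i-1,i]$ for $i\le M$, and vanishes beyond $M$. Define
\[
B(x)\triangleq\int_x^\infty\frac{c(y)}y\,dy,\qquad
\Theta(x)\triangleq x\int_x^\infty\frac{d(y)}{y^2}\,dy=d(x)-xB(x).
\]
Then $\Theta'=-B$ and $\Theta''(x)=c(x)/x$ almost everywhere.

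We describe channel states by \emph{profiles}. A profile is a bounded nondecreasing function $k:(0,1)\to\{0,1,2,\dots\}$, defined almost everywhere. It can be written as $k(v)=\sum_i\one\{v>\alpha_i\}$ with finitely many \emph{thresholds} $0\le\alpha_1\le\alpha_2\le\dots\le1$. Appending thresholds equal to $1$ does not change $k$. An integer denotes a constant profile. The \emph{cost} of $k$ is
\[
\D(k)\triangleq\int d(k(v))\,dv=\sum_{i=1}^Mc_i\alpha_i .
\]

Let $\lambda_1\ge\dots\ge\lambda_M$ be the nonzero eigenvalues of $\mathbf{HH}^H$, and let $k_{\mathbf H}$ have thresholds $\min\{1,(-\log_\rho\lambda_i)^+\}$. Thus $k_{\mathbf H}(v)$ counts the eigenmodes in which a signal sent at SNR $\rho^v$ arrives above the noise. The eigenvalue density in \cite{ZT} gives, for fixed $D\ge0$ and fixed thresholds,
\begin{align}
\Pr\{\D(k_{\mathbf H})>D\}&\ \dot\le\ \rho^{-D},\label{eq:zt1}\\
\Pr\{\lambda_i\le\rho^{-\alpha_i}/\log\rho,\ i=1,\dots,M\}&\doteq\rho^{-\D(k)}.\label{eq:zt2}
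\end{align}

\section{Distortion Exponent Upper Bound}\label{sec:up}

We first reduce an arbitrary code to a family of functions of the profile. Roughly, $F_t(k)$ is the information that a receiver with profile $k$ collects about the codeword when the source is already known to within distortion $\rho^{-t}$.

\begin{lemma}\label{lem:F}
If $\nu<\Delta<\Delta^*$, there are real functions $F_t$ on profiles, $0\le t\le\Delta$, with the following properties.
\begin{enumerate}
\item[(F1)] $F_t(0)=0$, and $0\le F_t(k')-F_t(k)\le b\int(k'-k)$ for $k\le k'$.
\item[(F2)] If $k_1\le k_1'$ and $k_2\le k_2'$, then
\[
F_t(k_1'+k_2')-F_t(k_1'+k_2)\le F_t(k_1+k_2')-F_t(k_1+k_2).
\]
\item[(F3)] If $t\le t'$ and $\D(k)<\Delta-\max\{t',\nu\}$, then $F_t(k)-F_{t'}(k)\ge t'-t$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:F}.\end{proof}

On constant profiles, (F2) gives Han's inequality: $F_t(j)/j$ is nonincreasing in the integer $j$. This is too coarse for our purpose, because rounding ranks to integers changes the cost by an amount of order $N$. We need random profiles whose mean rank varies continuously, whose mean has a fixed shape in $v$, and whose cost is nearly deterministic. The next lemma provides them.

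\begin{lemma}\label{lem:han}
Let $100\le x\le M-1$, $\ell=8M/x$ and $\pi(v)=1+(2v-1)/x$. There are random profiles $\ks_s$, $x\le s\le2M$, with the following properties.
\begin{enumerate}
\item[(a)] $\E[\ks_s(v)]=s\pi(v)$.
\item[(b)] If $F$ satisfies (F1) and (F2), then $\E[F(\ks_s)]/s$ is nonincreasing in $s$.
\item[(c)] Every realization satisfies $\D(\ks_x)\le d(x)+3$ and $\D(\ks_s)\le J(s)+\varepsilon(s)$, where
\[
J(s)\triangleq\int d(s\pi(v))\,dv,\qquad
\varepsilon(s)\triangleq\begin{cases}
3+2s^2/(Mx),&s\le M-\ell,\\
4N+\ell^2,&M-\ell<s\le M+\ell,\\
0,&s>M+\ell.
\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:han}.\end{proof}

Each $\ks_s$ is a sum of two staircases with antithetic random phases \cite{HM}. The opposite phases cancel the rounding errors in the cost, and they also lead to (b). Telescoping (b) over the source layers gives the upper bound.

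\begin{theorem}\label{th:up}
We always have $\Delta^*\le\nu+MN$. For $100\le x\le M-1$,
\begin{equation}\label{eq:up1}
\Delta^*\le\max\left\{\nu+d(x)+3,\ \ xb+\Theta(x)+\frac{M+N-2x}{6x}+O\!\left(\frac NM+\frac N{x^2}\right)\right\}.
\end{equation}
For $M-1\le x\le M$,
\begin{equation}\label{eq:up2}
\Delta^*\le\max\{\nu+d(x),\ xb+d(x)/M\}.
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:up}.\end{proof}

\section{Achievable Schemes}\label{sec:ach}

\subsection{Layering in time and power}

The source is compressed by a successive refinement code. A base layer has rate $\nu\log\rho$. The refinement layers are indexed by $D\in[0,\bar D]$, with smaller $D$ for finer layers, and layer $D$ is meant for all channels of cost at most $D$. Let $P_D(v)$ be the number of channel uses per source sample in which power level $v$ is occupied by the layers finer than $D$.

\begin{lemma}\label{lem:alloc}
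Let $P_D(v)$, $0\le D\le\bar D$, be nondecreasing in $D$ and nonincreasing in $v$, with $P_0=0$ and $P_{\bar D}\le b$. Suppose that every profile $k\le M$ satisfies:
\begin{enumerate}
\item[(A1)] $\int k\,(P_{D'}-P_D)\ge D'-D$ whenever $\D(k)\le D<D'\le\bar D$;
\item[(A2)] $\int k\,(b-P_{\bar D})\ge\nu$ whenever $\D(k)\le\bar D$.
\end{enumerate}
Then $\Delta^*\ge\nu+\bar D$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:alloc}.\end{proof}

\subsection{Progressive transmission}

Let $d^{-1}$ be the inverse of $d$ on $[0,M]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\D(k)\le D\quad\Longrightarrow\quad\textstyle\int k\ge d^{-1}(D).
\end{equation}
The allocation $P_D=B(d^{-1}(D))$, which is constant in $v$, has $\partial_DP_D=1/d^{-1}(D)$ and therefore satisfies (A1). Let $r\in(0,M)$ be the unique solution of
\begin{equation}\label{eq:r}
B(r)+\frac\nu r=b.
\end{equation}
Then (A2) holds with $\bar D=d(r)$, and we achieve
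\[
\Delta_{ls}\triangleq\nu+d(r).
\]
This is the progressive scheme of \cite{GE,EG} with infinitely many layers, written in parametric form. Its base layer has multiplexing gain $r$.

\subsection{Tilted progressive transmission}

Consider a layer of multiplexing gain $i-\theta$, with $i$ an integer and $0<\theta<1$. Every channel that must decode it has average rank at least $i$ on the power levels above $\theta$. On those levels the layer can therefore carry $i$ streams instead of $i-\theta$.

To use this gain, the finer layers must leave the high power levels partly free. We arrange this by letting their multiplexing gain increase linearly with $v$. The tilt costs about $(M+N-2x)/(6x^2)$ in bandwidth, and the additional streams recover twice that amount.

\begin{theorem}\label{th:ach}
There is an absolute constant $A$ such that, for $1\le x\le M-5$, we have $\Delta^*\ge\nu+d(x)$ whenever
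\[
b\ge B(x)+\frac\nu x-\frac{M+N-2x}{6x^2}+A\frac N{x^3}.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:ach}.\end{proof}

\section{Comparison of the Bounds and Discussion}\label{sec:comp}

\subsection{Optimal distortion exponent for large arrays}

The two bounds have the same second-order term, which gives our main result.

\begin{theorem}\label{th:main}
For all $M_t$, $M_r$, $\nu\ge0$ and $b>\nu/M$, let $r$ solve \eqref{eq:r} and let $w=M+N-2r$. Then
\begin{equation}\label{eq:main}
\Delta^*=\nu+d(r)+\frac{w^2}{6(rw+\nu)}+O\!\left(\frac NM+\frac N{r^2}\right).
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

Comparing the sizes of the terms in \eqref{eq:main} gives three consequences.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $N/M$ is bounded and $r\ge\sqrt M$, the first three terms of \eqref{eq:main} give $\Delta^*$ to within an additive constant.
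\item If $N/r$ is bounded, progressive transmission is itself optimal to within an additive constant.
\item If $r\to\infty$, $r/M\to0$ and $\nu=o(rN)$, the loss of progressive transmission is unbounded and satisfies
\[
\Delta^*-\Delta_{ls}\sim\frac{M+N}{6r}.
\]
The tilted scheme recovers a fraction $1-o(1)$ of this loss.
\end{enumerate}
\end{corollary}

For square arrays, $B(\sqrt M)\ge M\ln M-3M$. The first statement therefore covers every $b\le M\ln M-3M$ and every $\nu$.

For $M=N$, $\nu=0$ and $r=\varrho M$ with $0<\varrho<1$ fixed, we obtain
\[
b=2M(\varrho-1-\ln\varrho)+O(1/\varrho),\qquad\Delta^*=(1-\varrho)^2M^2+O(1/\varrho).
\]
The example in the introduction is $\varrho=1/2$. Since \eqref{eq:informed} is achievable by a transmitter that knows the channel, such knowledge raises the exponent by an amount of order $M^2$.

\subsection{An exact range for every array}

\begin{theorem}\label{th:exact}
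Let $p=N-M+1$. Suppose that $Mb\ge\max\{\nu,p\}$ and $(M-1)(b-p/M)\le\nu$. Then
\[
\Delta^*=\nu+p\,\frac{Mb-\nu}{b+p(M-1)/M}.
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:exact}.\end{proof}

For $M=1$ this is the MISO/SIMO formula of \cite{EG}. For $M\ge2$ it extends the range in which the exponent is known up to $b=p/M+\nu/(M-1)$.

\subsection{What remains open}\label{sec:open}

Theorem~\ref{th:main} holds for every array, but it is informative only for large ones. We have not optimized the constants, and \eqref{eq:up1} is proved only for $x\ge100$. The error term is not bounded when $r$ is much smaller than $\sqrt N$ or when $N$ is much larger than $M$. We also do not identify the bounded remainder in the first part of Corollary~\ref{cor}.

\section{Conclusions}\label{sec:conc}

We have determined the distortion exponent of large MIMO fading channels with fading side information through its second-order term. Over a wide range of bandwidth ratios, the remaining uncertainty is an additive constant. The informed transmitter bound is off at the leading order, and plain progressive transmission is optimal at that order. The further gain available to arbitrary joint source-channel codes is attained, within the error of Theorem~\ref{th:main}, by digital layers with a tilted allocation of time and power.

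\appendices

\section{Proof of Lemma~\ref{lem:F}}\label{app:F}

There are codes with expected distortion at most $\rho^{-\Delta}$ along a sequence $\rho\to\infty$. Fix such a code. Let $\mathbf g_1,\mathbf g_2,\dots$ be independent $\mathcal{CN}(0,\mathbf I)$ row vectors of length $M_t$, collected in $\mathbf G$. For a finite list $\boldsymbol\alpha$ of numbers in $[0,1]$, let $\mathbf Y_{\boldsymbol\alpha}$ have the rows
\[
\rho^{(1-\alpha_i)/2}\mathbf g_i\mathbf X+\mathbf N_i,
\]
with independent white noises of unit variance.

Let $U_t=S^m+Q_t$, where $Q_t$ is white Gaussian noise of variance $\rho^{-t}$. Choose these noises so that $U_t-U_{t'}-S^m$ is a Markov chain for $t<t'$. Define
\[
F_t^\rho(\boldsymbol\alpha)\triangleq\frac{I(\mathbf X;\mathbf Y_{\boldsymbol\alpha}|U_t,\mathbf G)}{m\log\rho}.
\]

This function is symmetric in the $\alpha_i$. Appending an entry $1$ changes it by at most $b\log(1+M_t)/\log\rho$. Lowering one $\alpha_i$ by $\epsilon$ increases it by at most $b\epsilon$, and cannot decrease it. For the upper bound, scale that row to unit gain. Reducing its noise cannot increase the conditional output entropy, and it lowers the noise entropy by $n\epsilon\log\rho$.

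For $t<t'$, the Markov chain gives
\begin{equation}\label{eq:diff}
F_t^\rho-F_{t'}^\rho=\frac{I(U_{t'};\mathbf Y_{\boldsymbol\alpha}|U_t,\mathbf G)}{m\log\rho}\in[0,t'-t],
\end{equation}
where the upper bound follows from $I(U_{t'};S^m|U_t)\le m(t'-t)\log\rho$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges for all $t$ and all lists. The limit $F_t$ depends only on the profile and satisfies (F1).

\emph{Proof of (F2).} Adding profiles concatenates their lists. After padding the lists with ones, we may realize the observation for $k_1$ as a degraded version of that for $k_1'$, and likewise for $k_2$ and $k_2'$. The two pairs are independent given $(\mathbf X,\mathbf G)$. Hence
\[
I(\mathbf X;\mathbf Y_{k_2'}|\mathbf Y_{k_2},\mathbf Y_{k_1'},U_t,\mathbf G)\le I(\mathbf X;\mathbf Y_{k_2'}|\mathbf Y_{k_2},\mathbf Y_{k_1},U_t,\mathbf G),
\]
which is (F2).

\emph{Proof of (F3).} Let $\mu=\Delta-\max\{t',\nu\}-\D(k)>0$. It suffices to treat subintervals $[\tau,\tau']\subset[t,t']$ with $0<\tau'-\tau<\mu$ and add the results. Let $\mathcal E$ be the event that $\lambda_i\le\rho^{-\alpha_i}/\log\rho$ for all $i\le M$ and $|\Gamma|^2\le\rho^{-(\nu-\tau)^+}$. By \eqref{eq:zt2}, the expected distortion given $\mathcal E$ is at most
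\[
\rho^{-\Delta+\D(k)+(\nu-\tau)^++o(1)}\le\rho^{-\tau-\mu+o(1)}\le\rho^{-\tau'}
\]
for large $\rho$.

We show that this receiver can be simulated from $(\mathbf Y_{\boldsymbol\alpha},U_\tau,\mathbf G)$. Write the first $M$ rows of $\mathbf G$ as $\mathbf{LV}$, where $\mathbf L$ is lower triangular with positive diagonal and $\mathbf V$ has orthonormal rows. Then $\mathbf V$ is uniformly distributed and independent of $\mathbf L$. Let $\boldsymbol\Lambda=\mathrm{diag}(\rho^{(1-\alpha_i)/2})_{i\le M}$.

Multiplying the first $M$ rows of $\mathbf Y_{\boldsymbol\alpha}$ by $\boldsymbol\Lambda\mathbf L^{-1}\boldsymbol\Lambda^{-1}$ gives $\boldsymbol\Lambda\mathbf{VX}$ plus Gaussian noise. The diagonal of $\boldsymbol\Lambda$ is nonincreasing and $\mathbf L^{-1}$ is lower triangular, so the noise covariance is at most $\|\mathbf L^{-1}\|_F^2\mathbf I$.

The event $\|\mathbf L^{-1}\|_F^2\le\log\rho$ has probability $1-o(1)$. On this event, draw $(\lambda_1,\dots,\lambda_M,\Gamma)$ from its law given $\mathcal E$, and draw the left singular vectors of $\mathbf H$ independently. By scaling and adding noise, we can produce the output of the channel with these parameters and right singular vectors $\mathbf V$. We can also produce $T^m$ from $U_\tau$, since $\rho^\nu|\Gamma|^2\le\rho^\tau$. The simulated variables have the correct law given $\mathcal E$.

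The decoder then estimates $S^m$ with mean squared error at most $\rho^{-\tau'}$, and hence $U_{\tau'}$ with error at most $4\rho^{-\tau'}$. The variance of a sample of $U_{\tau'}$ given $U_\tau$ is $\doteq\rho^{-\tau}$. The Gaussian entropy bound yields
\[
I(U_{\tau'};\mathbf Y_{\boldsymbol\alpha}|U_\tau,\mathbf G)\ge m(\tau'-\tau-o(1))\log\rho .
\]
Together with \eqref{eq:diff}, this proves (F3).\hfill$\square$

\section{Proof of Lemma~\ref{lem:han}}\label{app:han}

\subsection{Antithetic staircases}

Put $\bar v=v-1/2$. For an integer $C\ge2$, let $C_1=\lfloor C/2\rfloor$ and $C_2=\lceil C/2\rceil$. For $y\ge C$ and $u\in[0,1]$, define
\[
k_{y,C,u}(v)\triangleq\left\lfloor\frac y2+u+C_1\bar v\right\rfloor+\left\lfloor\frac y2+1-u+C_2\bar v\right\rfloor,\qquad K(v)\triangleq y+C\bar v.
\]
Both summands are profiles. Their sum is nondecreasing in $y$ and extends to a $1$-periodic function of $u$. For uniform $u$,
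\begin{equation}\label{eq:bal}
\E_u[k_{y,C,u}]=K,\qquad k_{y,C,u}\in\{\lfloor K\rfloor,\lfloor K\rfloor+1\}.
\end{equation}

\emph{Concavity.} If $F$ satisfies (F1) and (F2), then $f(y)=\E_u[F(k_{y,C,u})]$ is concave on $[C,\infty)$. To see this, let
\[
\Phi(y_1,y_2)=F(\lfloor y_1+C_1\bar v\rfloor+\lfloor y_2+C_2\bar v\rfloor),
\]
with $y_1=y/2+u$ and $y_2=y/2+1-u$. For $h>0$ and $y-2h\ge C$, (F2) gives
\[
\Phi(y_1+h,y_2+h)+\Phi(y_1-h,y_2-h)\le\Phi(y_1+h,y_2-h)+\Phi(y_1-h,y_2+h).
\]
The left side averages to $f(y+2h)+f(y-2h)$. Each term on the right merely shifts $u$, so it averages to $f(y)$ by periodicity. Since $f$ is Lipschitz by (F1), it is concave.

\emph{Cost.} Write $k=k_{y,C,u}$ and $\psi(z)=z-\lfloor z\rfloor-1/2$. Then
\[
k-K=-\psi(y_1+C_1\bar v)-\psi(y_2+C_2\bar v).
\]
Each term runs through an integer number of periods. The primitive $\int_0^v(k-K)$ therefore vanishes at $v=1$, and its modulus is at most $1/(8C_1)+1/(8C_2)\le1/C$.

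By \eqref{eq:bal}, $d(k)=d(K)-c(K)(k-K)$ almost everywhere. The total variation of $c(K(v))$ is at most $2C$ if $K(1)\le M$, and at most $2C+N$ in general. Integration by parts gives
\begin{equation}\label{eq:cost}
\D(k_{y,C,u})\le\int d(y+C\bar v)\,dv+2+N\,\one\{y+C/2>M\}.
\end{equation}

\subsection{Definition of $\ks_s$}

The required slope $\bar C\triangleq2s/x$ need not be an integer, so we randomize $C$. Let $Z$ be a unit exponential variable. For $\beta\ge2$, put
\[
\Cs=\max\{2,\lceil\beta-Z\rceil\},\qquad p_C=\Pr\{\Cs=C\}.
\]
For $2\le C<\beta$ we have $\Pr\{\Cs\le C\}=e^{C-\beta}$, and so
\[
\partial_\beta\Pr\{\Cs>C\}=e^{C-\beta}\le\frac{p_C}{1-e^{-1}}.
\]
This derivative is zero for $C>\beta$. Summing over $C$ gives $\partial_\beta\E\Cs\ge e^{-1}$. We can thus choose $\beta=\beta(s)$, piecewise smooth with $\beta(x)=2$, such that $\E\Cs=\bar C$. The rates $q_C\triangleq\partial_s\Pr\{\Cs>C\}$ satisfy
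\begin{equation}\label{eq:flux}
0\le q_C\le\frac{10}x\,p_C,\qquad\sum_Cq_C=\frac2x .
\end{equation}
Since $\beta-Z\le\Cs<\beta+1$, we also have $\mathrm{Var}(\Cs)\le3$ and
\begin{equation}\label{eq:Cmax}
\Cs\le\bar C+2\le4s/x\le\min\{s/25,\ell\}.
\end{equation}

We shift the centers slightly to equalize the costs for different $C$. Let
\[
\delta_C=\frac{C^2}{12(M+N)},\qquad s_C=s+\delta_C-\E\delta_{\Cs},\qquad\ks_s\triangleq k_{s_{\Cs},\Cs,u},
\]
with $u$ uniform and independent of $\Cs$. By \eqref{eq:bal}, $\E[\ks_s]=s+\bar C\bar v=s\pi$, which is (a).

On the support of $\Cs$, we have $\delta_C\le C/300$ and $0\le\delta_{C+1}-\delta_C\le1$. Together with \eqref{eq:flux} and \eqref{eq:Cmax}, this gives
\begin{equation}\label{eq:sC}
|s_C-s|\le\frac s{100},\qquad|s_C+C\bar v-s|\le\ell,\qquad\frac{ds_C}{ds}\ge1-\frac2x .
\end{equation}

\subsection{Proof of (b)}

The function $\E[F(\ks_s)]/s$ is Lipschitz. It suffices to show that its derivative is nonpositive at every $s$ where $\beta$ and all the functions $y\mapsto\E_u[F(k_{y,C,u})]$, at $y=s_C$, are differentiable. Fix such an $s$ and let $R=\lfloor s/2\rfloor$.

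We first subtract a linear part from $F$. By (F1), there is a nonnegative measure $\phi$ without atoms such that
\[
\phi((\alpha,1))=F(R+\one\{v>\alpha\})-F(R).
\]
Let $\tilde F(k)=F(k)-\int k\,d\phi$. Then
\begin{align}
\tilde F(k)&\ge0&&\text{if }k\le R,\label{eq:low}\\
\tilde F(k')&\le\tilde F(k)&&\text{if }R+1\le k\le k'.\label{eq:high}
\end{align}
For \eqref{eq:low}, add the thresholds of $k$ one at a time. The profile already built is at most $R$, so by (F2) each step increases $F$ by at least $\phi((\alpha_i,1))$. For \eqref{eq:high}, lower the thresholds of $k$ to those of $k'$ one at a time. The other thresholds always form a profile that is at least $R$, so each step increases $F$ by at most $\phi((\alpha_i',\alpha_i))$.

Keep $R$ and $\phi$ fixed while differentiating in $s$. By (a), replacing $F$ with $\tilde F$ changes $\E[F(\ks_s)]/s$ only by a constant. Let
\[
f_C(y)=\E_u[\tilde F(k_{y,C,u})],\qquad W(s)=\sum_Cp_Cf_C(s_C),\qquad\gamma_C=-f_C'(s_C).
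\]
Each $f_C$ is concave, because the subtracted term is affine in $y$. We must show that $sW'-W\le0$.

The following three estimates use \eqref{eq:bal}, \eqref{eq:Cmax}, \eqref{eq:sC} and $s\ge100$.
\begin{enumerate}
\item For $y\ge s_C-2$ we have $k_{y,C,u}\ge R+1$. Thus $\gamma_C\ge0$ by \eqref{eq:high}.
\item For $y=2s/5$ we have $k_{y,C,u}\le R$, so $f_C(2s/5)\ge0$ by \eqref{eq:low}. Concavity gives
\[
-f_C(s_C)\le(s_C-2s/5)\gamma_C\le0.61\,s\gamma_C .
\]
\item If $q_C>0$, the mean of $k_{s_{C+1},C+1,u}$ exceeds that of $k_{s_C-2,C,u}$ by at least $3/2$ at every $v$. By \eqref{eq:bal}, the first profile dominates the second. Then \eqref{eq:high} and concavity give
\[
f_{C+1}(s_{C+1})\le f_C(s_C-2)\le f_C(s_C)+2\gamma_C .
\]
\end{enumerate}
Summation by parts, \eqref{eq:flux} and the third estimate yield
\[
W'=-\sum_Cp_C\gamma_C\frac{ds_C}{ds}+\sum_Cq_C\big[f_{C+1}(s_{C+1})-f_C(s_C)\big]\le-\Big(1-\frac{22}x\Big)\sum_Cp_C\gamma_C .
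\]
With the second estimate and $x\ge100$, we conclude that
\[
sW'-W\le(-0.78+0.61)\,s\sum_Cp_C\gamma_C\le0 .
\]

\subsection{Proof of (c)}

Let $d_0(y)=(M-y)(N-y)$, so that $d_0\le d\le d_0+1/4$ on $[0,M]$. At $s=x$ we have $\Cs=2$ and $s_2=x$. Then \eqref{eq:cost} gives $\D(\ks_x)\le d_0(x)+1/3+9/4\le d(x)+3$.

Suppose $s\le M-\ell$. By \eqref{eq:sC}, all the mean profiles lie in $[0,M]$. With $\eta=s_C-s$, the choice of $\delta_C$ gives
\[
\int d_0(s_C+C\bar v)\,dv=d_0(s_C)+\frac{C^2}{12}=d_0(s)+\frac{\E\Cs^2}{12}+\eta(2s+\eta).
\]
The first two terms on the right sum to at most $J(s)+1/4$. The last is nonpositive if $\eta\le0$. Otherwise,
\[
\eta\le\frac{(\bar C+2)^2-\bar C^2}{24M}\le\frac s{2Mx},
\]
and the last term is at most $2s^2/(Mx)$. The claim follows from \eqref{eq:cost}.

Suppose $M-\ell<s\le M+\ell$. The function $d$ is $(M+N)$-Lipschitz, so replacing $s_C$ by $s$ changes the integral in \eqref{eq:cost} by at most $\ell^2/12$. By convexity, $\int d(s+C\bar v)\,dv$ is nondecreasing in $C$. Since $C\le\bar C+2$, it is at most $J(s)+N$. The claim again follows from \eqref{eq:cost}.

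Finally, if $s>M+\ell$, then $\ks_s\ge M$ and its cost is zero.\hfill$\square$

\section{Proof of Theorem~\ref{th:up}}\label{app:up}

Let $\nu<\Delta<\Delta^*$ and take $F_t$ from Lemma~\ref{lem:F}. If $\Delta>\nu+MN$, then (F3) with $k=0$ and a small $t'>0$ contradicts $F_t(0)=0$. This proves the first claim.

\emph{Proof of \eqref{eq:up1}.} Assume $\Delta>\nu+d(x)+3$, and put $\Psi_t(s)=\E[F_t(\ks_s)]/s$. By (F1) and Lemma~\ref{lem:han}(a), $0\le\Psi_t(s)\le b$.

For $t<\Delta$, let $\Sigma(t)$ be the set of $s\in[x,2M]$ for which every realization of $\ks_s$ has cost below $\Delta-\max\{t,\nu\}$. These sets contain $2M$ and shrink as $t$ grows. Let $\sigma(t)=\inf\Sigma(t)$.

Take $0=t_0<\dots<t_L<\Delta$ and $s^{(1)}\le\dots\le s^{(L)}$ with $s^{(j)}\in\Sigma(t_j)$. By (F3) and Lemma~\ref{lem:han}(b),
\[
\Psi_{t_{j-1}}(s^{(j)})-\Psi_{t_j}(s^{(j)})\ge\frac{t_j-t_{j-1}}{s^{(j)}},\qquad\Psi_{t_j}(s^{(j)})\ge\Psi_{t_j}(s^{(j+1)}).
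\]
Add these inequalities, let $s^{(j)}$ approach $\sigma(t_j)$, and refine the partition. We obtain
\[
b\ge\int_0^\Delta\frac{dt}{\sigma(t)}.
\]

By Lemma~\ref{lem:han}(c), $\sigma(t)=x$ for $t\le\nu$. For $t>\nu$, every $s\ge x$ with $J(s)+\varepsilon(s)<\Delta-t$ satisfies $s\ge\sigma(t)$. Therefore
\[
\frac1{\sigma(t)}\ge\int_x^\infty\one\{J(s)+\varepsilon(s)<\Delta-t\}\frac{ds}{s^2}.
\]
Integrating over $t$ gives
\[
b\ge\frac\nu x+\int_x^\infty\frac{\Delta-\nu-J(s)-\varepsilon(s)}{s^2}\,ds,
\]
that is,
\[
\Delta\le xb+x\int_x^\infty\frac{J(s)}{s^2}\,ds+x\int_x^\infty\frac{\varepsilon(s)}{s^2}\,ds.
\]

The last term is at most $5+2\ell x(4N+\ell^2)/(M-\ell)^2=O(N/M+M/x^2)$. In the middle term, substitute $y=s\pi(v)$ and apply Taylor's theorem to $\Theta$:
\begin{align*}
x\int_x^\infty\frac{J(s)}{s^2}\,ds&=\int\Theta(x+2v-1)\,dv\le\Theta(x)+\frac16\sup_{|y-x|\le1}\frac{c(y)}y\\
&=\Theta(x)+\frac{M+N-2x}{6x}+O(N/x^2).
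\end{align*}
This proves \eqref{eq:up1}.

\emph{Proof of \eqref{eq:up2}.} Assume $\Delta>\nu+d(x)$. The profile $k=M-1+\one\{v>M-x\}$ has $\int k=x$ and $\D(k)=d(x)$. By (F2), $F_t$ is concave on constant profiles. Hence, for $t<\Delta-d(x)$,
\[
xb\ge F_0(k)\ge t+F_t(M-1)\ge t+\frac{M-1}MF_t(M)\ge t+\frac{M-1}M(\Delta-t).
\]
The second and the last inequality use (F3). Letting $t\uparrow\Delta-d(x)$ gives $\Delta\le xb+d(x)/M$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:alloc}}\label{app:alloc}

Choose $0=D_0<\dots<D_L=\bar D$. Index the channel uses by $\zeta\in[0,b]$, and let $v_l(\zeta)$ be the length of the set $\{v:P_{D_l}(v)>\zeta\}$. This set is an initial interval because $P_{D_l}$ is nonincreasing. Put $v_{L+1}=1$ and $P_{D_{L+1}}=b$.

In channel use $\zeta$, superpose independent white Gaussian codewords for the layers $l=1,\dots,L+1$. Give layer $l$ the power $(\rho^{v_l}-\rho^{v_{l-1}})/\rho$ per antenna. The power constraint is satisfied. The receiver decodes in the order $L+1,L,\dots,1$ and treats the undecoded layers as noise.

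The mutual information of layer $l$ in this channel use is
\[
\sum_{i=1}^M\log\frac{1+\lambda_i(\rho^{v_l}-1)/M_t}{1+\lambda_i(\rho^{v_{l-1}}-1)/M_t}\ge\left(\int_{v_{l-1}}^{v_l}k_{\mathbf H}\,dv-o(1)\right)\log\rho,
\]
uniformly in $\mathbf H$. To check this, replace $\lambda_i$ by $\min\{\lambda_i,1\}$, which can only lower the left side.

Integrating over $\zeta$ gives $\big(\int k_{\mathbf H}(P_{D_l}-P_{D_{l-1}})-o(1)\big)\log\rho$ per source sample. The functions $v_l$ are monotone in $\zeta$, so they can be replaced by step functions with an arbitrarily small uniform loss.

Give layer $l\le L$ the rate $(D_l-D_{l-1}-\epsilon)^+\log\rho$ per source sample, and give the base layer $L+1$ the rate $(\nu-\epsilon)^+\log\rho$. Fix a large $\rho$ and let the block length grow. By (A1), (A2) and the random coding theorem, the layers $L+1,\dots,l+1$ are decoded whenever $\D(k_{\mathbf H})\le D_l$. The Gaussian source is successively refinable \cite{EC}, so the distortion is then $\dot\le\,\rho^{-(\nu+\bar D-D_l)+(L+1)\epsilon}$.

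If $\D(k_{\mathbf H})>\bar D$, the receiver uses only the side information. Its average distortion is $\E[(1+\rho^\nu|\Gamma|^2)^{-1}]\doteq\rho^{-\nu}$. By \eqref{eq:zt1}, the overall exponent is at least
\[
\nu+\bar D-\max_l(D_l-D_{l-1})-(L+1)\epsilon .
\]
Let $\epsilon\to0$ and then refine the partition.\hfill$\square$

\section{Proof of Theorem~\ref{th:ach}}\label{app:ach}

Let $j=\lceil x\rceil+2$, so that $j+2\le M$. Put $K_0(v)=j+2v$ and $D_*=\int d(K_0)\le d(j)$. We construct $P_D$ up to $\bar D=d(x)$. To verify (A1), it suffices to show that $\int k\,\partial_DP_D\ge1$ for almost every $D$ and all $k$ with $\D(k)\le D$.

\emph{Tilted layers, $D\le D_*$.} For $1\le s\le M/j$, let
\[
K=sK_0,\qquad D(s)=\int d(K),\qquad P_{D(s)}(v)=B(K(v)).
\]
As $s$ grows, $D(s)$ decreases strictly from $D_*$ to $0$. The function $P_D$ is nonincreasing in $v$ and nondecreasing in $D$, and $P_0=0$. Differentiation gives
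\[
\partial_DP_D=\frac{c(K)}{\int c(K)K}.
\]
By convexity, $d(k)\ge d(K)-c(K)(k-K)$. Hence $\D(k)\le D(s)$ implies $\int c(K)k\ge\int c(K)K$, as required.

Write $P(v)=B(K_0(v))$ for the allocation reached at $D_*$, and put $g=-P'=2c(K_0)/K_0$.

\emph{Layers above $D_*$.} Let $y=d^{-1}(D)$. If $y\notin(j-2,j)$, set $\partial_DP_D=1/y$, which suffices by \eqref{eq:jensen}. If $y=i-\theta$ with $i\in\{j-1,j\}$ and $0<\theta<1$, set
\begin{equation}\label{eq:slice}
\partial_DP_D(v)=\frac{g(\theta)}{2c_i}\one\{v>\theta\}+\frac{1-\kappa}y,\qquad\kappa=\frac{g(\theta)\,i(1-\theta)}{2c_i}.
\end{equation}
Here $0\le\kappa\le1$, because $g/2\le c_i/i$.

We claim that $\D(k)\le d(i-\theta)$ implies $\int_\theta^1k\ge i(1-\theta)$. Otherwise the average of $k$ on $(\theta,1)$ is below $i$. Since $k$ is monotone and integer valued, $k\le i-1$ on $(0,\theta)$. Jensen's inequality then gives
\[
\D(k)>\theta d(i-1)+(1-\theta)d(i)=d(i-\theta),
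\]
a contradiction. The claim and \eqref{eq:jensen} yield $\int k\,\partial_DP_D\ge\kappa+(1-\kappa)=1$.

Since $dD=c_i\,d\theta$, each of the two values of $i$ cancels one half of the slope $-g$ of $P$. At every $D\ge D_*$, the slope of $P_D$ at $v$ is therefore $-g(v)$, $-g(v)/2$ or $0$. Thus $P_D$ stays nonincreasing in $v$, and $P_{\bar D}$ is a constant $b_1$. By \eqref{eq:jensen}, (A2) holds if $b\ge b_1+\nu/x$.

\emph{Bandwidth.} Let $\tilde B=B\circ d^{-1}$. Integrating the allocation gives
\[
b_1=P(0)+B(x)-\tilde B(D_*)-\frac12\sum_{i=j-1}^j\int_0^1g(\theta)\frac{i(1-\theta)}{i-\theta}\,d\theta .
\]
Now use $i/(i-\theta)\ge1+\theta/j$ and $\int_0^1g(\theta)(1-\theta)\,d\theta=P(0)-\int P$. We obtain
\[
b_1\le B(x)+\left[\int\tilde B(d(K_0))-\tilde B(D_*)\right]-\frac1j\int_0^1g(\theta)\theta(1-\theta)\,d\theta .
\]

The bracket is a gap in Jensen's inequality. For $y\in[j,j+2]$,
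\[
\tilde B''(d(y))=\frac1{y^2c(y)}\le\frac1{j^2c_{j+2}}.
\]
Also, $d(K_0(v))$ is $2c_{j+1}$-Lipschitz in $v$, so its variance is at most $c_{j+1}^2/3$. The bracket is thus at most $c_{j+1}^2/(6j^2c_{j+2})\le(c_{j+2}+8)/(6j^2)$. Since $g\ge2c_{j+2}/(j+2)$, we conclude that
\[
b_1\le B(x)+\frac{c_{j+2}+8}{6j^2}-\frac{c_{j+2}}{3j(j+2)}=B(x)-\frac{M+N-2x}{6x^2}+O(N/x^3).
\]
Lemma~\ref{lem:alloc} completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Put
\[
\tau=\frac w{6(rw+\nu)}\le\frac1{6r}.
\]
The third term of \eqref{eq:main} is then $w\tau\le N/(3r)$. If $r\le101$, we have
\[
\Delta_{ls}\le\Delta^*\le\nu+MN\le\Delta_{ls}+2Nr,
\]
and both $Nr$ and $w\tau$ are $O(N/r^2)$. Assume from now on that $r>101$. Note that $c(y)=w+O(1)$ for $r-1\le y\le r$.

\emph{Upper bound.} By \eqref{eq:r}, $rb+\Theta(r)=\Delta_{ls}$. If $r>M-1$, then \eqref{eq:up2} with $x=r$ and $\Theta\ge0$ give $\Delta^*\le\Delta_{ls}+N/M$.

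Otherwise, apply \eqref{eq:up1} with $x=r-\tau$. Its first entry is $\Delta_{ls}+w\tau+O(1)$. The derivative of $xb+\Theta(x)$ at $r$ is $b-B(r)=\nu/r$. The second entry is therefore
\[
\Delta_{ls}-\frac{\tau\nu}r+\frac w{6r}+O\!\left(\frac NM+\frac N{r^2}\right).
\]
By the definition of $\tau$, we have $w/(6r)-\tau\nu/r=w\tau$, which gives the upper bound.

\emph{Lower bound.} If $r>M-5$, then $w\tau=O(N/M)$ and $\Delta^*\ge\Delta_{ls}$ suffices. Otherwise, let $x=r-(1-\xi)\tau$ with $0\le\xi\le1$. Then
\[
B(x)+\frac\nu x-b=\int_x^r\left(\frac{c(y)}y+\frac\nu{y^2}\right)dy\le(1-\xi)\frac w{6r^2}+O(N/r^3).
\]
Take $\xi=A'N/(rw)$, where $A'$ is a sufficiently large absolute constant. If $\xi\le1$, the hypothesis of Theorem~\ref{th:ach} holds at $x$, and
\[
\Delta^*\ge\nu+d(x)\ge\Delta_{ls}+(1-\xi)w\tau-O(\tau)=\Delta_{ls}+w\tau-O(N/r^2).
\]
If $\xi>1$, then $w\tau<A'N\tau/r=O(N/r^2)$, and $\Delta^*\ge\Delta_{ls}$ again suffices.\hfill$\square$

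\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}

Let $\theta=(Mb-\nu)/(b+p(M-1)/M)$. The hypotheses give $0\le\theta\le1$. With $x=M-\theta$, both entries of \eqref{eq:up2} equal $\nu+p\theta$, which proves the converse.

For achievability, take $\bar D=p\theta$ and $P_D(v)=(p/M)\one\{v<D/p\}$. For integers $0\le i\le M$ we have $d(i)\ge p(M-i)$. Hence a profile $k\le M$ with $\D(k)\le D\le\bar D$ equals $M$ on $(D/p,1)$ and satisfies $\int(M-k)\le D/p$. The first fact gives (A1). For $D=\bar D$, the two facts give
\[
\int k\,(b-P_{\bar D})\ge Mb(1-\theta)+(M-1)\theta\Big(b-\frac pM\Big)=\nu,
\]
which is (A2). Lemma~\ref{lem:alloc} completes the proof.\hfill$\square$

\end{document}
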